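\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem*{hyp}{Hypothesis (H)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Ne}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

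\begin{document}

\title[Compact flows and the Weil-\'etale topos]{On compact flows over the Weil-\'etale topos of an arithmetic scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every proper scheme of dimension $d\geq1$ over $\Z$ we construct a flow on a compact metrizable space of dimension $2d+1$. Its closed orbits are the closed points, its fixed points are the archimedean points, and it has the Artin--Verdier \'etale cohomology of the scheme for all torsion sheaves. We then construct a morphism from the topos of this flow to the Weil-\'etale topos, over the whole of $\overline{\Spec\Z}$. Morin had obtained such a morphism one fibre at a time, assuming that the flow exists. We also show that two further requirements on the conjectural flow cannot be met.
\end{abstract}

\maketitle

\section*{Introduction}

According to C. Deninger \cite{De1,De2}, an arithmetic scheme $\X$ of dimension $d$ should give rise to a flow on a space $M$ of dimension $2d+1$. A closed point $x$ should become a closed orbit of length $\log N(x)$, and $\X_\infty=\X(\C)/G_\R$ should become the set of fixed points. In another direction, following Lichtenbaum \cite{Li}, Flach and Morin \cite{FM1} have attached to $\bar\X=(\X,\X_\infty)$ a Weil-\'etale topos $\bar\X_W$. It maps to the Artin--Verdier \'etale topos $\bar\X_{et}$ and to the classifying topos $B_\R$.

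These two objects were compared by Morin \cite{Mo}. He attaches to a flow $M$ a topos $\cS(\R,M)$ over $B_\R$, and makes the following assumption (\cite{Mo}, Hypoth\`eses 3.10 and 4.5).

\begin{hyp}
There is a functor $\fD$ from the \'etale site of $\bar\X$ to flows over $M$ which commutes with finite limits, takes morphisms to local homeomorphisms, and takes covering families to surjective families.
\end{hyp}

For a smooth proper variety $Y$ over a finite field, he deduces a morphism $\cS(\R,M)\to Y_W$ compatible with the flow, the closed orbits and the foliation (\cite{Mo}, Th\'eor\`eme 3.11). For a flat scheme he obtains, again conditionally, a morphism on the fibre over each place of $\Q$ (\cite{Mo}, Section 6). In this paper we remove the hypothesis, and we define the morphism globally.

\begin{main}
Let $\X$ be a proper scheme over $\Z$ of dimension $d\geq1$. There exist a flow on a compact metrizable space $M$ and a functor $\fD$ satisfying \emph{(H)}, with the following properties. We write $\gamma:Sh(M)\to\bar\X_{et}$ for the morphism induced by $\fD$.

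\emph{(i)} The fibre of $M$ over a closed point $x$ is a single closed orbit $\gamma_x$, of length $\log N(x)$. The fibre over $\infty$ is $\X_\infty$, with the trivial flow. There is no other closed orbit or fixed point. The same holds for $\fD(\bar\U)$, for every $\bar\U$ \'etale over $\bar\X$.

\emph{(ii)} The map $H^i(\bar\X_{et},F)\to H^i(M,\gamma^*F)$ is bijective for all $i$ and all torsion sheaves $F$.

\emph{(iii)} The dimension of $M$ is $2d+1$, which is the least value allowed by \emph{(ii)}.

\emph{(iv)} The morphism $\cS(\R,M)\to\bar\X_{et}$ induced by $\fD$ lifts to a morphism over $B_\R$
$$\fd:\cS(\R,M)\longrightarrow\bar\X_W.$$
On the fibre $M_p$ over a prime $p$, it is the morphism $\cS(\R,M_p)\to(\X\otimes\F_p)_W$ which \cite{Mo} attaches to $\fD$ and to an equivariant map $M_p\to\R/\log(p)\Z$. Over $\infty$, it is the morphism $\cS(\R,\X_\infty)\to Sh(\X_\infty)\times B_\R$ of \cite{Mo}. On $\gamma_x$, it is the embedding $B_{W_{k(x)}}\to\bar\X_W$.
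\end{main}

No regularity or flatness is assumed, and (ii) includes $2$-torsion and torsion at the residue characteristics. A separated scheme of finite type is treated by compactifying it and restricting to an open subset of $M$.

The space $M$ depends on choices, and we claim no functoriality beyond the \'etale site. Nor do we construct a leafwise cohomology. The conjectural system of \cite{Mo} is moreover supposed to be a lamination, and to commute with all fibre products. We prove in the appendix that either of these requirements contradicts the other expected properties.

Let us recall the closest later work. Kucharczyk and Scholze \cite{KS} realize the Galois cohomology of fields containing $\Q(\mu_\infty)$ by compact spaces. Deninger \cite{De3} constructs canonical flows from rational Witt vectors, and Morishita \cite{Mr} relates them to the adelic spaces of Connes and Consani. These flows are infinite dimensional, they have no fixed points, and a closed point corresponds to a whole packet of orbits. To our knowledge, no morphism from them to $\bar\X_W$ has been constructed. Clausen \cite{Cl} removes the excess cohomology of the Weil group by a Postnikov tower. He obtains a condensed anima whose compactly supported cohomology with finite coefficients is the \'etale one. Section 3 uses the same idea, in a stratified form. We also use the profinite category of points of Barwick, Glasman and Haine \cite{BGH}.

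In the second section we compute \'etale cohomology with simplicial profinite sets, and we show how to kill excess cohomology. In the third section this is applied to the Weil group of $\Q$. In the fourth it is applied again, in the spirit of the Eilenberg--Ganea theorem, to reach dimension $2d+1$. The fifth section constructs the flow and proves (i)--(iii). The sixth proves (iv).

\section{Preliminaries}

Throughout, $X=\Spec\Z$, $f:\X\to X$ is proper, $d=\dim\X\geq1$ and $n=2d+1$. We put $G=\mathrm{Gal}(\bar\Q/\Q)$ and $\mathbf R=\bar\Q\cap\R$. We write $I_p\subset G_p$ for the inertia and Galois groups of $\Q_p$.

\subsection{Topoi}
As in \cite{FM1}, $\mathcal T$ is the topos of sheaves on locally compact Hausdorff spaces for the open cover topology, and $y$ is the Yoneda embedding. For a group $\Gamma$, the topos of $\Gamma$-objects of $\mathcal T$ is $B_\Gamma$, and $\cS(\R,M)=B_\R/yM$.

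An object of the \'etale site of $\bar\X$ is a pair $\bar\U=(\U,\V)$. Here $\U\to\X$ is \'etale, separated and of finite type, and $\V\subset\U_\infty$ is an open subset whose points are real exactly when their images are. There is an open-closed decomposition
$$\X_{et}\xrightarrow{\ \varphi\ }\bar\X_{et}\xleftarrow{\ u\ }Sh(\X_\infty).$$
For a torsion sheaf $F$ on $\X$, put $R\Gamma_c(\X,F)=R\Gamma(\bar\X_{et},\varphi_!F)$. By \cite{FM1}, Section 4, and \cite{FM2}, Appendix A, this is the fibre of the map from $R\Gamma(\X,F)$ to the $G_\R$-equivariant cohomology of $\X(\C)$. By the comparison theorem, we get a triangle
\begin{equation}\label{tri}
R\Gamma_c(\X,F)\longrightarrow R\Gamma(\X,F)\longrightarrow R\Gamma(\X_{\mathbf R},F).
\end{equation}

\begin{lem}\label{cd}
For $F$ constructible, $H^i_c(\X,F)$ is finite, and it vanishes for $i>n$. It is nonzero for $i=n$ and some $F$.
\end{lem}

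\begin{proof}
For $\X=X$ and $i\geq2$, these are the groups of Artin--Verdier duality (\cite{Mi} II.3). In lower degrees they differ from those by finite groups. So they are finite, and zero for $i>3$. In general $R\Gamma_c(\X,F)=R\Gamma_c(X,Rf_*F)$. The sheaf $R^qf_*F$ is constructible, it vanishes for $q>2d$, and it has finite support for $q>2d-2$. This gives the first assertion.

Let $j:\U\to\X$ be a connected open subscheme of $\X_{red}$ of dimension $d$, smooth over $\Z$ or over some $\F_p$, on which an odd prime $l$ is invertible. The trace maps $H^n_c(\X,j_!\mu_l^{\otimes d})$ onto $\Z/l$.
\end{proof}

\subsection{The Weil group}
Fix a Weil group $W$ of $\Q$ and local Weil maps $\theta_v:W_v\to W$ \cite{Ta}. We have $W=W^1\times\R$, where $W^1$ is compact metrizable, and the second projection $\ell$ is the logarithm of the norm. We write $W_v^1$ for the kernel of $\ell$ on $W_v$, so that $W_p^1=I_p$. Then $\ell$ identifies $W_{k(v)}=W_v/W_v^1$ with $\log(p)\Z$ if $v=p$, and with $\R$ if $v=\infty$. For a closed point $x$ of $\X$, let $\Fr_x$ be the generator of $W_{k(x)}$ with $\ell(\Fr_x)=\log N(x)$. The subgroups $\theta_p(I_p)$ tend to $1$ as $p\to\infty$.

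The kernel $D$ of the surjection $W^1\to G$ is $\varprojlim D_K^1$, where $D_K^1$ is the identity component of the norm one id\`ele class group of the number field $K$. It is compact, connected and abelian, and it contains the circle $\mathbb T=\theta_\infty(W^1_\C)$. We write $\Lie D=\Hom(\widehat D,\R)$.

\begin{lem}\label{char}
A character of $D$ whose restriction to each $W^1$-conjugate of $\mathbb T$ is an $m$-th power is an $m$-th power.
\end{lem}

\begin{proof}
The character factors through $D^1_K$ for some totally imaginary Galois field $K$. The conjugates of $\mathbb T$ map isomorphically to the $r_2$ circles at the complex places. Their product embeds in $D_K^1$, and the quotient is a product of copies of the dual of $\Q$ (\cite{NSW} VIII.2). Hence $\widehat{D^1_K}/m=(\Z/m)^{r_2}$.
\end{proof}

\begin{lem}\label{ap}
There are continuous homomorphisms $\theta'_p:G_p\to W^1$ lifting $G_p\to G$, and elements $a_p\in\Lie D$ fixed by $\theta'_p(G_p)$, such that $a_p\to0$ as $p\to\infty$ and
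\begin{equation}\label{theta}
\theta_p(w)=\bigl(\theta'_p(w)\exp(\ell(w)a_p),\ \ell(w)\bigr)\qquad(w\in W_p).
\end{equation}
\end{lem}

\begin{proof}
Let $C$ be the closure of the projection of $\theta_p(W_p)$ to $W^1$. The group $A=C/\theta_p(I_p)$ is topologically generated by the image $g$ of $\Fr_p$. The identity component $C^0\subset D$ is central in $C$, because $[C,C^0]$ is connected and contained in a profinite group. Moreover $\Lie C^0=\Hom(\widehat A,\R)$.

The elements $b$ of this group with $b(\chi)\equiv\chi(g)$ modulo $\Q$, for all $\chi:A\to\R/\Z$, form a nonempty coset of the dense subgroup $\Hom(\widehat A,\Q)$. Choose $b$ as small as we wish, and put $a_p=b/\log p$. Every character takes a torsion value on $g\exp(-b)$, so this element generates a profinite group. Hence the homomorphism $\theta'_p$ defined on $W_p$ by \eqref{theta} has values in a profinite group, and it extends to $G_p$.
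\end{proof}

Since $W_\R=W^1_\R\times\R$, formula \eqref{theta} also holds at $\infty$. There $\theta'_\infty$ is the composite $W_\R\to W^1_\R\to W^1$, and $a_\infty\in\Lie D$ is fixed by its image.

\subsection{The Weil-\'etale topos}\label{WE}
We recall the definition of \cite{FM1}, Sections 5 and 6. An object $Z=(Z_0,Z_v,f_v)$ of the site $T_{\bar X}$ consists of:
\begin{itemize}
\item a $W$-space $Z_0$, on which $W$ acts through some relative Weil group;
\item for each place $v$, a locally compact $W_{k(v)}$-space $Z_v$;
\item continuous injective $W_v$-maps $f_v:Z_v\to Z_0$, almost all of them homeomorphisms.
\end{itemize}
Finite limits are computed componentwise. A family is covering if it admits local sections on each component. The topos of sheaves is $\bar X_W$, and
$$\bar\X_W=\bar\X_{et}\times_{\bar X_{et}}\bar X_W.$$
The inverse image of $\bar X_W\to\bar X_{et}$ sends $(\U,\V)$ to $(\U(\bar\Q),\U(\bar\F_p),\V)$. That of $\bar X_W\to B_\R$ sends an $\R$-space $Y$ to $(Y,Y,\mathrm{id})$. That of $B_{W_{k(v)}}\to\bar X_W$ sends $Z$ to $Z_v$.

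\section{Profinite complexes}

\subsection{The category of points}
Let $\cP_X$ be the spectrum of the ring of families $(c_p)\in\prod\bar\F_p$ which are, for almost all $p$, the reductions of one algebraic number. Its underlying space is the one point compactification $\{2,3,5,\dots,\eta\}$ of the set of primes.

Choose a countable absolutely flat ring with algebraically closed residue fields, whose spectrum $\cP$ maps onto $\X\times\cP_X$. To obtain one, start from a finite affine cover. Then repeatedly adjoin roots of all monic polynomials and pass to the absolutely flat hull. For $\X=X$ we take $\cP=\cP_X$. Let $\nu:\cP\to\X$ be the projection and $P$ the profinite set underlying $\cP$. Then $\cP_{et}=Sh(P)$, and each $\xi\in P$ is a geometric point of $\X$.

Let $\Pi$ be the category with set of objects $P$, whose arrows $\xi\to\xi'$ are the morphisms of fibre functors $F_\xi\to F_{\xi'}$. Thus arrows go from special to generic points. For $F$ constructible, $\nu^*F$ is a finite covering of $P$. We give the set of arrows the coarsest topology for which source, target and the actions on these coverings are continuous. It is profinite and metrizable (cf. \cite{BGH}).

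For $\X=X$ we write $\Pi_X$. In it,
$$\mathrm{Aut}(p)=G_p/I_p,\qquad\Hom(p,\eta)=G/I_p,\qquad\mathrm{Aut}(\eta)=G.$$
There is a continuous functor $\Pi\to\Pi_X$. Let $\partial\Pi_X$ be the action groupoid of $G$ on $G/G_\R$. Then $\partial\Pi=\Pi\times_{\Pi_X}\partial\Pi_X$ is the category attached in the same way to $\cP_{\mathbf R}\to\X_{\mathbf R}$.

A \emph{complex} is a simplicial metrizable profinite set $S$ with a map to the nerve $\Ne\Pi$. For a torsion sheaf $F$ and a simplex $s$, let $F_s$ be the stalk at the last vertex of $s$. Let $C^k(S,F)$ be the group of continuous sections $s\mapsto c(s)\in F_s$ over $S_k$, with the usual coboundary $\delta$. The functor $C^*(S,-)$ is exact and commutes with filtered colimits. It turns inverse limits of complexes into direct limits.

Let $\X_{(\xi)}$ be the strict localization. The scheme $\cP\times_\X\X_{(\xi)}$ is absolutely flat with algebraically closed residue fields, and its points are the arrows with source $\xi$. So $\nu_*$ is exact, and $(\nu_*\mathcal G)_\xi$ is the group of sections of $\mathcal G$ over this set of arrows. It follows that $C^*(\Ne\Pi,F)$ is the complex of global sections of the Godement resolution $(\nu_*\nu^*)^{\bullet+1}F$. Therefore
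$$C^*(\Ne\Pi,F)=R\Gamma(\X,F),\qquad C^*(\Ne\partial\Pi,F)=R\Gamma(\X_{\mathbf R},F).$$

A complex $S$ is \emph{full} if, for constructible $\cH$ and $F$, every continuous family of homomorphisms $\cH_v\to F_v$ ($v\in S_0$) commuting with the edges comes from a unique morphism $\cH\to F$. The complex $\Ne\Pi$ is full: such a family is a map $\cH\to\nu_*\nu^*F$ killed by the first Godement differential.

\subsection{Fibrations}
We use left fibrations and trivial Kan fibrations as in \cite{HTT}. These terms refer to the underlying simplicial sets. For simplicial compact spaces they pass to $T$-valued points, where $T$ is extremally disconnected, because such a $T$ is projective among compact spaces. They also pass to limits of towers, by compactness. We use the following principle.

\smallskip
$(*)$ \emph{A map of simplicial compact spaces which is a weak equivalence on $T$-valued points, for all such $T$, induces an isomorphism on cohomology with constant coefficients.}
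\smallskip

Indeed this cohomology is $\mathrm{Ext}^*(\Z[S],A)$ in condensed abelian groups (\cite{Sch}, Theorem 3.2).

\begin{lem}\label{crit}
\emph{(a)} Let $K$ be an exact functor from torsion sheaves to complexes in degrees $\geq-1$, commuting with filtered colimits. Suppose that $H^iK(\xi_*A)=0$ for all $i<k$, all $\xi\in P$ and all finite abelian groups $A$. Then $H^iK=0$ for $i<k$.

\emph{(b)} If $S\to\Ne\Pi$ is a left fibration, with fibre $S_\xi$ over $\xi$, then $H^*(S,\xi_*A)=H^*(S_\xi,A)$.

\emph{(c)} A trivial Kan fibration of complexes induces an isomorphism on $H^*(-,F)$ for all $F$.
\end{lem}

\begin{proof}
(a) Let $\mathcal G$ be a torsion sheaf on $P$. For $V\subset P$ clopen, $V\mapsto H^iK(\nu_*(\mathcal G|_V))$ is a sheaf on $P$, with stalks $H^iK(\xi_*\mathcal G_\xi)$. So it vanishes for $i<k$. Now embed $F$ in $\nu_*\nu^*F$ and use induction on $i$.

(b) Let $S/\xi=S\times_{\Ne\Pi}\Ne(\Pi/\xi)$. Then $C^*(S,\xi_*A)=C^*(S/\xi,A)$. The map $S/\xi\to\Ne(\Pi/\xi)$ is a left fibration over a category with a final object. The inclusion of the fibre over that object is a weak equivalence (\cite{HTT} 4.1.2.15). The same is true on $T$-valued points, so $(*)$ applies.

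(c) The map $S'/\xi\to S/\xi$ is again a trivial Kan fibration. Apply $(*)$, and then (a) to the cone.
\end{proof}

\subsection{Killing excess cohomology}

\begin{defn}
A \emph{pair} is a complex $S$ with a closed subcomplex $\partial S$ and a lift $\partial S\to\Ne\partial\Pi$. By \eqref{tri}, it gives a map
$$R\Gamma_c(\X,F)\longrightarrow C^*(S,\partial S;F).$$
Let $K(F)$ be its cone, represented by the total complex of the cochains on $\Ne\Pi$, $\Ne\partial\Pi$, $S$ and $\partial S$. The pair is \emph{$k$-acyclic} if $H^iK=0$ for $i<k$, and \emph{acyclic} if this holds for all $k$.
\end{defn}

For a closed point $i_x:x\to\X$, we denote by $S_x$ the subcomplex of simplices whose vertices all lie over $x$.

\begin{prop}\label{kill}
Let $k\geq n$, and let $(S,\partial S)$ be a $k$-acyclic pair with $S$ full. There are a left fibration $S'\to S$, bijective in degrees $\leq1$, and a lift $\partial S\to S'$, such that $(S',\partial S)$ is $k$-acyclic and $H^kK\to H^kK'$ is zero. If $H^kK$ vanishes on sheaves supported at a closed point $x$, then $S'_x=S_x$.
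\end{prop}

\begin{proof}
For $F$ constructible, Lemma \ref{cd} gives an exact sequence with finite first term
$$0\to H^k_c(\X,F)\to H^k(S,\partial S;F)\to H^kK(F)\to0.$$
The functor $H^kK$ is left exact with countable values, and the category of constructible sheaves is essentially countable. Hence $H^kK=\varinjlim\Hom(\cH_i,-)$ for a tower of constructible sheaves $\cH_i$. The lifts of the universal classes to $H^k(S,\partial S;\cH_i)$ form a tower of nonempty finite sets, so we can choose them compatibly. Represent them by normalized cocycles $c_i$ vanishing on $\partial S$. The image of $c_{i+1}$ is $c_i+\delta b_i$, where $b_i$ is normalized and vanishes on $\partial S$.

Let $S^i$ be the complex whose $m$-simplices are the pairs $(s,\beta)$, where $s\in S_m$ and $\beta$ is a normalized $(k-1)$-cochain on $\Delta^m$, with coefficients in $s^*\cH_i$, such that $\delta\beta=s^*c_i$. The map $S^i\to S$ is onto, since $[m]$ has an initial object. It is bijective in degrees $\leq k-2$, and $k\geq3$. It is a left fibration: for $j<m$, the normalized cochain complex of $\Delta^m$ relative to its $j$-th horn is $\pm1:\cH_{i,s}\to\cH_{i,s}$.

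Define $S^{i+1}\to S^i$ by $(s,\beta)\mapsto(s,\beta-s^*b_i)$, and put $S'=\varprojlim S^i$. Taking $\beta=0$ lifts $\partial S$. Under the last hypothesis of the proposition, the tower $i_x^*\cH_i$ is pro-zero. The fibre of $S'$ over a simplex of $S_x$ is then a limit of torsors under a pro-zero tower of finite groups, hence a point.

Fix $i$, write $\cH=\cH_i$, and put $Q=C^*(S^i,F)/C^*(S,F)$. It vanishes in degrees $<k-1$. We claim that
\begin{equation}\label{Q}
H^{k-1}(Q)=\Hom(\cH,F),
\end{equation}
and that the connecting map sends $\lambda$ to $\lambda(c_i)$.

An element of $Q^{k-1}$ is a continuous family of maps $\lambda_s:\cH_s\to F_s$, for $s\in S_{k-1}$, with $\lambda_s(0)=0$. A simplex above $t\in S_k$ is a tuple of elements $h_j\in\cH_{d_jt}$ with $\sum(-1)^j\bar h_j=c_i(t)$. The bar denotes transport to the last vertex of $t$; it is the identity for $j<k$. The family $\lambda$ is a cocycle exactly when $\sum(-1)^j\overline{\lambda_{d_jt}(h_j)}$ does not depend on the tuple.

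Suppose that this is so. As $k\geq3$, the entries $h_0,h_1$ can be prescribed arbitrarily. Adding $h$ to both gives
$$\lambda_{d_0t}(h_0+h)-\lambda_{d_0t}(h_0)=\lambda_{d_1t}(h_1+h)-\lambda_{d_1t}(h_1).$$
So $\lambda_{d_0t}=\lambda_{d_1t}$, and this map is additive. The other pairs of consecutive entries show that the $\lambda_{d_jt}$ with $j<k$ all coincide, and that $\overline{\lambda_{d_kt}(h)}=\lambda_{d_0t}(\bar h)$. Take for $t$ the last degeneracy of $s$, and iterate. We find that $\lambda_s$ depends only on the last vertex of $s$. Take for $t$ the degeneracy $(v,\dots,v,w)$ of an edge. We find that $\lambda$ commutes with the edges. Since $S$ is full, $\lambda$ is a morphism of sheaves. Conversely, a morphism $\lambda$ gives a cochain with coboundary $\lambda(c_i)$. This proves the claim.

In the limit we get an exact sequence
$$0\to H^{k-1}K'(F)\to\varinjlim\Hom(\cH_i,F)\to H^kK(F)\to H^kK'(F),$$
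whose middle map is bijective by the choice of the $c_i$. In degrees $<k-1$ the cohomology of $K$ is unchanged. The case of a torsion sheaf follows by taking colimits.
\end{proof}

\section{The complex associated with $\Spec\Z$}

Let $\cC$ be the category with the same objects as $\Pi_X$, and with
$$\mathrm{Aut}(p)=G_p/I_p,\qquad\Hom(p,\eta)=W^1/\theta'_p(I_p),\qquad\mathrm{Aut}(\eta)=W^1.$$
Composition is defined through $\theta'_p$. The arrows with source $p$ form a compact open set. A sequence of arrows with sources $p\to\infty$ converges to $w\in\mathrm{Aut}(\eta)$ if its representatives in $W^1$ do. Since $\theta_p(I_p)\to1$, this makes $\cC$ a compact metrizable category over $\Pi_X$.

Let $\partial\cC$ be the action groupoid of $W^1$ on $W^1/\theta_\infty(W^1_\R)$. It maps to $\cC$ and to $\partial\Pi_X$. Both $\Ne\cC$ and $\Ne\partial\cC$ are left fibrations over $\Ne\Pi_X$. For $\cC$, this expresses that $D$ acts simply transitively on the fibres of $W^1/\theta'_p(I_p)\to G/I_p$.

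\begin{defn}
A \emph{Weil structure} on a pair $(S,\partial S)$ is a lift of $(S,\partial S)\to(\Ne\Pi_X,\Ne\partial\Pi_X)$ to $(\Ne\cC,\Ne\partial\cC)$.
\end{defn}

\begin{prop}\label{base}
There is an acyclic pair $(S,\partial S)$ over $\X$, with a Weil structure, such that $S$ and $\partial S$ are left fibrations over $\Ne\Pi$. Moreover $S_0\to P$ is onto, and every arrow between the images of two vertices lifts to an edge joining them.
\end{prop}

\begin{proof}
Suppose first that $\X=X$. Any map from a simplicial metrizable profinite set to a simplicial compact metrizable space factors as a closed embedding into a simplicial metrizable profinite set, followed by a trivial Kan fibration. Indeed, for $m=0,1,\dots$, cover the compact space of lifting problems for $\partial\Delta^m\subset\Delta^m$ by a metrizable profinite set $T_m$, and attach $T_m\times\Delta^m$. Apply this to $\emptyset\to\Ne\partial\cC$ to get $\partial S$, and then to $\partial S\to\Ne\cC$ to get $S$. All the assertions hold except possibly acyclicity. In particular $S$ is full.

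We show that the pair is $3$-acyclic. By Lemma \ref{crit}, it suffices to examine the fibres, with constant finite coefficients $A$. Over $p$, the fibre of $S$ is acyclic by $(*)$, and the two boundary fibres are empty. Over $\eta$, by $(*)$ again, $K$ is the fibre of a map $K_1\to K_2$ of the following form.
\begin{itemize}
\item $K_1$ is the reduced cochain complex of $\Ne D$. Since $D$ is a limit of tori, $H^iK_1=0$ for $i\leq1$, and $H^2K_1=\widehat D\otimes A$.
\item $K_2$ is the cone of the pull-back from $G/G_\R$ to the nerve of the action of $D$ on $W^1/\theta_\infty(W^1_\R)$. Above each point of $G/G_\R$, this action is transitive, and the stabilizer is a conjugate of $\mathbb T$. So $H^iK_2$ is the group of sections of a sheaf on $G/G_\R$ with stalks $\tilde H^i(B\mathbb T,A)$.
\end{itemize}
Thus $H^iK_2=0$ for $i\leq1$, and $H^2K_1\to H^2K_2$ is injective by Lemma \ref{char}. Hence $H^iK=0$ for $i\leq2$.

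For $X$ we have $n=3$. Apply Proposition \ref{kill} with $k=3$ infinitely often, and pass to the limit. The resulting pair is $4$-acyclic. Do the same for $k=4,5,\dots$, and pass to the limit once more. This gives the required pair over $X$.

For general $\X$, pull this pair back along $\Ne\Pi\to\Ne\Pi_X$. The fibres of the four left fibrations do not change. So the pair remains acyclic, by Lemma \ref{crit} (a) and (b).
\end{proof}

\section{Arithmetic schemes of arbitrary dimension}

\begin{prop}\label{model}
There is an acyclic pair $(S,\partial S)$ over $\X$, with a Weil structure, which has the following properties.

\emph{(a)} $S$ is equal to its $n$-skeleton, and $\partial S$ to its $(n-1)$-skeleton.

\emph{(b)} Each $S_x$ is a circle, with one vertex and one nondegenerate edge, labelled by $\Fr_x$.

\emph{(c)} The map $S\to\Ne\cC$ factors through a complex with free degeneracies, that is, one obtained by freely adding degeneracies to a semi-simplicial profinite set.

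\emph{(d)} The vertices are divided into two clopen sets, called \emph{inner} and \emph{outer}. In each simplex the inner vertices come first, and they all have the same residue characteristic. Outer vertices have characteristic $0$. The vertices of $\partial S$ are outer.

\emph{(e)} Each simplex of $\partial S$ carries a point $z\in\X(\C)$, and a morphism of fibre functors on $\X_{\mathbf R}$ from $z$ to its first vertex. These data are given up to complex conjugation. They are continuous and compatible with the simplicial operators.
\end{prop}

\begin{proof}
We modify the pair of Proposition \ref{base} in four steps. Each new pair maps to the previous one, so it inherits the Weil structure.

\emph{Step 1: the closed points.} For each closed point $x$, choose a vertex $v_x$ of $S_x$ and a loop $e_x$ at $v_x$ labelled by $\Fr_x$. Every simplex of $S$ is a concatenation $(\sigma,\tau)$, where $\sigma$ lies in a single $S_x$ and the vertices of $\tau$ lie over non-closed points. Either part may be empty. Let $R\subset S$ be the semi-simplicial subset defined by $\sigma\in\{\emptyset,v_x,e_x\}$. It is closed, because the set of vertices over $x$ is clopen. It contains the subcomplex $S^{nc}$ defined by $\sigma=\emptyset$, hence $\partial S$.

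The complex $C^*(S,S^{nc};F)$ is a direct sum, indexed by $x$, of double complexes graded by the dimensions of $\sigma$ and $\tau$. Fix $\sigma$, with last vertex over $\xi\in P$. The simplices $(\sigma,\tau)$ form a complex over the nerve of the category of arrows from $\xi$ to non-closed points. This map is a trivial Kan fibration. Indeed $S\to\Ne\Pi$ is a left fibration, and the join $\Delta^a\star\Delta^b$ is obtained from $\Delta^a\star\partial\Delta^b$ by filling $0$-th horns.

Let $\nu'$ be the restriction of $\nu$ to the closed subscheme of $\cP$ lying over non-closed points. By Lemma \ref{crit} (c), applied for each $\sigma$, the summand of index $x$ is quasi-isomorphic to $C^*(S_x,\mathcal R)$, where
$$\mathcal R=i_x^*\bigl[F\to(\nu'_*\nu'^*)^{\bullet+1}F\bigr].$$
The same holds for $R$, with $S_x$ replaced by the circle $\{v_x,e_x\}$. Both complexes compute $R\Gamma(x,\mathcal R)$. For $S_x$, this is acyclicity for sheaves supported at $x$. For the circle, it is the usual computation of the cohomology of $\hat\Z$ with torsion coefficients. So $(R,\partial S)$ is acyclic.

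The complex $R$ is full. Indeed a family of homomorphisms commuting with its edges descends to the image $P'\subset P$ of $R_0$. It commutes with all arrows between points of $P'$, and the closed subscheme of $\cP$ defined by $P'$ still covers $\X$. We replace $S$ and $\partial S$ by the complexes obtained by freely adding degeneracies to $R$ and $\partial S$. This gives (b) and (c).

\emph{Step 2: inner and outer vertices.} Call a vertex of $S\times\Delta^1$ inner if its second coordinate is $0$, and outer otherwise. Replace $S$ by the closed subcomplex of $S\times\Delta^1$ defined by the conditions on characteristics in (d), and $\partial S$ by $\partial S\times\{1\}$. This replaces the characteristic $0$ subcomplex by its product with $\Delta^1$, and does not change the cochains relative to that subcomplex. So the pair remains acyclic. It remains full, because the two copies of a vertex are joined by an edge labelled by an identity. This gives (d).

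\emph{Step 3: the archimedean place.} Let $\mathcal Z$ be the normalization of $\X_{\mathbf R}$ in $\cP_{\mathbf R}$. It is a countable limit of finite $\X_{\mathbf R}$-schemes. Its components $\mathcal Z_\xi$ are indexed by the objects of $\partial\Pi$. They are integral normal $\bar\Q$-schemes with algebraically closed function fields.

The compact metrizable space $\Theta=\mathcal Z(\C)/G_\R$ parametrizes the data $(z\to\xi)$ of (e), and $\partial\Pi$ acts on it by composition. The map $\Theta\to\X_\infty$ has profinite fibres. The part $\Theta_\xi$ above $\xi$ is the space of complex points of the $\bar\Q$-scheme $\mathcal Z_\xi$. This scheme is irreducible with strictly henselian local rings. So, by the comparison theorem, $\Theta_\xi$ has the cohomology of a point for finite coefficients.

Choose a metrizable profinite set $T$ mapping onto $\X_\infty$. Consider the bisimplicial profinite set of tuples $(s,\vartheta,t_0,\dots,t_l)$. Here $s\in\partial S_k$, the point $\vartheta\in\Theta$ lies above the first vertex of $s$, and the $t_j\in T$ have the same image in $\X_\infty$ as $\vartheta$. For fixed $s$, this is the \v Cech nerve of a surjection onto some $\Theta_\xi$, so it is acyclic. By the Eilenberg--Zilber theorem, the diagonal $\partial S^{an}$ has the same cohomology as $\partial S$ for all $F$.

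Replace $S$ by the simplicial mapping cylinder of $\partial S^{an}\to S$, and $\partial S$ by its free end $\partial S^{an}$. Declare the new vertices outer. The pair remains acyclic and full, and (e) holds.

\emph{Step 4: the dimension.} Replace $S$ by its $n$-skeleton and $\partial S$ by its $(n-1)$-skeleton. With normalized cochains, this changes $K$ only in degrees $>n$. So the pair is $n$-acyclic. Apply Proposition \ref{kill} with $k=n$, pass to the $n$-skeleton, and repeat indefinitely. The circles $S_x$ never change, since $K$ is acyclic on sheaves supported at $x$.

In the limit, $H^iK=0$ for $i\leq n$. The limit equals its $n$-skeleton, since a simplex which is degenerate at every stage is degenerate. For $i>n$, both $H^i(S,\partial S;F)$ and $H^{i+1}_c(\X,F)$ vanish. Hence the pair is acyclic.
\end{proof}

\section{The dynamical system}

We fix a pair as in Proposition \ref{model}.

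\subsection{The underlying space}
The geometric realization $|S|$ is compact metrizable, of dimension $\leq n$. Property (e) gives a map $z:|\partial S|\to\X_\infty$. Let $B$ be the union of $|S|$ and of the mapping cylinder of $z$, glued along $|\partial S|$. It is the disjoint union of $|S|$, of $\X_\infty$, and of an open \emph{collar} $|\partial S|\times\R$. By (a), $\dim B\leq n$.

A sheaf of sets $F$ on $\X$ defines a sheaf on $|S|$. On the interior of a nondegenerate simplex $s$ it is constant with stalk $F_s$, and the generization maps are given by the edges. Property (e) gives a natural map $z^*u^*\varphi_*F\to F$ on $|\partial S|$. So a sheaf on $\bar\X$ defines, by gluing, a sheaf on $B$ which is constant along the lines of the collar. Each stalk is a fibre functor of $\bar\X_{et}$. We obtain a morphism $\gamma_B:Sh(B)\to\bar\X_{et}$.

\begin{lem}\label{B}
The morphism $\gamma_B$ induces an isomorphism on the cohomology of torsion sheaves.
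\end{lem}

\begin{proof}
This is clear for sheaves supported on $\X_\infty$. It remains to treat $\varphi_!F$. A half-open interval has no cohomology with compact support. Using this and the skeletal filtration, we get
$$H^*(B,\gamma_B^*\varphi_!F)=H^*(|S|,|\partial S|;F)=H^*(S,\partial S;F).$$
Let $I$ be the Godement resolution of $F$. The pull-back is induced by the maps
$$\Gamma(\X,I)\to C^*(S,I),\qquad\Gamma(\X_{\mathbf R},I)=\Gamma(\X_\infty,u^*\varphi_*I)\to C^*(\partial S,I).$$
So its cone is $K(F)$, which is acyclic.
\end{proof}

Let $\rho:B\to[0,1]$ be the sum of the barycentric coordinates of the inner vertices, extended by $0$ outside $|S|$. Let $\rho_x$ be the sum of those of the vertices over $x$. Put $U=\{\rho>0\}$. The characteristic of the inner vertices is a continuous function on $U$. Its fibres are compactly indexed: the $U_p$ are clopen in $U$, and they accumulate only on the characteristic $0$ part $U_0$.

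\subsection{Flat torsors}\label{flat}
Call a right torsor \emph{flat} if it is given a trivializing atlas whose transition functions are constant along paths. Parallel transport then lifts any continuous semiflow on the base to a continuous semiflow.

Let $R$ be a finite dimensional complex with free degeneracies, and let $R\to\Ne\Gamma$ be a continuous map, where $\Gamma$ is a topological group. Write $w_{ij}$ for the labels of the edges of a simplex. We define a torsor on $|R|$ by giving a section $e_i$ on the part of each simplex where the $i$-th coordinate is positive, with $e_i=e_jw_{ij}$ for $i\leq j$. This torsor is locally trivial and flat. Indeed, consider the open set where the $k+1$ largest coordinates are positive and exceed all the others. The face which they span is a continuous function with values in $R_k$, and its last vertex gives a trivialization. The transition functions factor through profinite sets.

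Let $J$ be a finite set of places containing $\infty$. Let $W^1_J$ be the quotient of $W^1$ by the closed normal subgroup generated by the $\theta_p(I_p)$, for $p\notin J$. Let $B_J\subset B$ be the complement of the fibres over $J$. Forgetting the coordinates of the vertices over $J$, and collapsing the collar, retracts $B_J$ onto the subcomplex spanned by the other vertices. Similarly, $U_p$ retracts onto the subcomplex of characteristic $p$. The Weil structure and (c) therefore give:
\begin{itemize}
\item a flat $W^1_J$-torsor $P_J$ on $B_J$, with sections $e_i$;
\item a flat $G_p/I_p$-torsor $\tilde U_p$ on $U_p$, with sections $\tilde e_i$;
\item a $\theta'_p$-equivariant map $\iota_p:\tilde U_p\to P_J/\theta_p(I_p)$ over $U_p\cap B_J$, with $\iota_p(\tilde e_i)=e_jw_{ij}$;
\item a section $\iota_\infty=e_ig_i$ of $P_J/\theta_\infty(W^1_\R)$ over the collar, where the coset $g_i$ is the image of the $i$-th vertex in $\partial\cC$.
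\end{itemize}
These data are compatible as $J$ varies. The maps $\iota_v$ commute with parallel transport inside simplices and along the collar.

\subsection{A semiflow}
We define a semiflow $\psi$ on $B$. It is the identity outside the following disjoint open sets.

(1) \emph{The collar, and the band $\{0<\rho<1/2\}$.} The segments joining the inner face of a simplex to its outer face identify the band with $\{\rho=1/4\}\times\R$. On the band and on the collar, $\psi$ is translation.

(2) \emph{The funnels $\Phi_x=\{\rho_x>1-1/N(x)\}$.} In the same way, $\Phi_x$ is obtained by attaching $L_x\times(-\infty,0]$ to the circle $|S_x|$ along $L_x\times\{0\}$. Here $L_x$ is a level set of $\rho_x$, compact of dimension $\leq n-1$. A point moves by translation until it reaches the circle. It then runs along the circle at constant speed, with period $\log N(x)$.

(3) \emph{The rest of the top cells.} Let $O'$ be the set of points of open $n$-cells at which $\rho=0$ or $\rho>1/2$, and at which $\rho_x<1-1/N(x)$ for all $x$. The last vertex of a nondegenerate $n$-simplex does not lie over a closed point. So, on a compact subset of the union of the open $n$-cells, only finitely many of these inequalities can fail. Thus $O'$ is open. It meets each cell in a convex set.

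Fix a direction in $\Delta^n$. The lines with this direction meet $O'$ in open intervals. Let $\psi$ move along them with a continuous positive speed which tends to $0$ at infinity in $O'$, and which is bounded by the distance to the ends of the interval. A partition of unity gives a continuous choice of one point in each interval.

\smallskip
The semiflow is continuous. Indeed, the displacement in bounded time tends to $0$ at the frontier of each of these sets. It also tends to $0$ uniformly on $\Phi_x$ as $N(x)\to\infty$, since the segments become short and the circle is traversed slowly. On the sets (1) and (3) there is a continuous \emph{time function} $s$, with $s\circ\psi^t=s+t$. The only closed orbits are the circles $|S_x|$.

\subsection{Removing the fixed points}
We now replace the fixed points outside $\X_\infty$ by solenoids. Let $\Sigma=\varprojlim\R/k\Z$, with the translation flow.

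Put $Q_p=\tilde U_p\times\R$. Let $W_{k(p)}$ act by $(b,r)w=(bw,r+\ell(w))$, and let the semiflow be $(b,r)\mapsto(\psi^tb,r+t)$. The quotient $E_p=Q_p/W_{k(p)}$ is a bundle of solenoids over $U_p$. The coordinate $r$ gives an equivariant map
$$h_p:E_p\to\R/\log(p)\Z.$$
Put $E_0=U_0\times\Sigma$, with the diagonal semiflow, and $E=E_0\sqcup\bigsqcup E_p$.

Choose positive integers $m_p$ with $m_p/\log p\to1$ in $\R$ and $m_p\to0$ in $\hat\Z$. Define a function $\omega_k$, with values in $\R/k\Z$, as the projection on $E_0$, and as $m_ph_p/\log p$ on those $E_p$ for which $k$ divides $m_p$. Give $E$ the coarsest topology for which the $E_p$ are open subspaces, and the projection to $U$ and all the $\omega_k$ are continuous. Then $E$ is Hausdorff and second countable, and $E\to U$ is proper by a diagonal argument. The semiflow on $E$ is continuous, because $m_p/\log p\to1$.

Let $O\subset U$ be the union of the funnels, of $O'\cap U$, and of the part of the band lying in open $n$-cells. Its complement in $U$ lies in the union of the $(n-1)$-skeleton and of the level sets $\{\rho=1/2\}$ and $\{\rho_x=1-1/N(x)\}$. So $\dim(U-O)\leq n-1$.

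There is a continuous equivariant section $\sigma:O\to E$. Outside the funnels, put $\sigma(b)=[\tilde e_0,s(b)]$ over $U_p$, and $\sigma(b)=(b,s(b))$ over $U_0$. Over $|S_x|$, the time $\log N(x)$ map of $Q_p$ is the action of $\Fr_x$. So every orbit of $E_p$ above this circle is a section, and we choose one. For $b\in\Phi_x$, let $\sigma(b)$ be the unique point above $b$ which is eventually carried to the chosen orbit.

The set $E'=E|_{U-O}\cup\sigma(O)$ is closed in $E$ and stable under the semiflow. Let $M_1=E'\sqcup(B-U)$, viewed as a closed subspace of the product of $B$ with the one point compactification of $E'$. It is compact metrizable, and carries a continuous semiflow over $B$.

Finally, let $L$ be the $(n-1)$-skeleton of the subcomplex spanned by the outer vertices. Let $V\subset M_1$ be the open set $\{\rho<1/2\}-\X_\infty$. The time function $s$ is defined on $V-L$. Replace $V$ by
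$$(L\times\Sigma)\ \cup\ \{(m,s(m)):m\in V-L\}\ \subset\ V\times\Sigma.$$
This set is closed, stable under the diagonal semiflow, and projects homeomorphically onto $V-L$ away from $L$. We obtain a compact metrizable space $M_0$ with a semiflow, still denoted by $\psi$, and an equivariant map $M_0\to B$.

The fibres of $M_0\to B$ are solenoids over $(U-O)\cup L$, and points elsewhere. This has three consequences.
\begin{itemize}
\item Solenoids are acyclic for torsion coefficients. By Lemma \ref{B} and proper base change, $\gamma_0:Sh(M_0)\to\bar\X_{et}$ induces isomorphisms on torsion cohomology.
\item We have $\dim M_0\leq n$. This follows from Hurewicz's inequality for closed maps and the countable sum theorem \cite{En}.
\item Every fixed point of $B$ outside $\X_\infty$ lies in $(U-O)\cup L$, and the solenoid above it has no periodic point. So the fixed set of $M_0$ is $\X_\infty$, and its closed orbits are the circles $|S_x|$.
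\end{itemize}

\subsection{The flow, the closed orbits and the fixed points}
The maps $\psi^t$ are surjective, and bijective outside the funnels. Let $M=\varprojlim(M_0,\psi^t)$ be the usual natural extension, that is, the space of complete orbits $m:\R\to M_0$. It is compact metrizable, and translation is a flow $\phi$ on it. Put $\pi_t(m)=m(t)$.

\begin{proof}[Proof of parts \emph{(i)--(iii)} of the Main Theorem]
Let $F$ be a sheaf on $\bar\X$, and write $F$ also for $\gamma_0^*F$. Pull it back by the action map $[0,t]\times M_0\to M_0$. On each segment it is constant, or else it is constant on $[0,t_0)$ and on $[t_0,t]$, where $t_0$ is the time of arrival on a circle. By proper base change, its direct image on $M_0$ is $\psi^{t*}F$, and for abelian $F$ the higher direct images vanish. Restriction to time $0$ gives a natural map $\psi^{t*}F\to F$, and the composite
$$H^*(M_0,F)\to H^*(M_0,\psi^{t*}F)\to H^*(M_0,F)$$
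is the identity. Using these maps, put
$$\gamma^*F=\varinjlim_{t\to-\infty}\pi_t^*F.$$
This functor is left exact and commutes with colimits, so it defines $\gamma:Sh(M)\to\bar\X_{et}$. Cohomology is continuous for limits of compact spaces. Hence $H^*(M,\gamma^*F)=H^*(M_0,F)$, which proves (ii).

The sheaf $\gamma^*F$ is constant on each parametrized orbit $\R\to M$. So its pull-backs to $\R\times M$ by the action and by the projection are canonically isomorphic, and the flow lifts uniquely to its \'etale space. Let $\fD(\bar\U)$ be the \'etale space of $\gamma^*\bar\U$ with this flow. It is Hausdorff, since the diagonal of $\bar\U$ over $\bar\X$ is a direct summand. It satisfies (H), because $\gamma$ is a morphism of topoi.

Outside the funnels, $\pi_0$ is a homeomorphism. The set $\pi_0^{-1}(\Phi_x)$ is the union of $L_x\times\R$, with the translation flow, and of the circle $\gamma_x$ of orbits which stay in $|S_x|$ at all times. Only the points of $\gamma_x$ lie over $x$. This proves (i) for $M$. Above $\gamma_x$, the space $\fD(\U,\V)$ is the covering whose monodromy is $\Fr_x$ acting on the geometric fibre of $\U$. Above $\X_\infty$ it is $\V$. This proves (i) in general.

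The sum theorem gives $\dim M\leq n$. A compact metrizable space of dimension $<n$ has no sheaf cohomology in degree $n$. So (iii) follows from Lemma \ref{cd}.
\end{proof}

\section{The morphism to the Weil-\'etale topos}

\subsection{Equivariant torsors under the Weil group}
Let $M_v$ be the fibre of $M$ over a place $v$, and let $M_J$ be the complement of the $M_v$ for $v\in J$. It is the increasing union, as $t\to-\infty$, of the inverse images of $B_J$ under $\pi_t$. Parallel transport identifies the pull-backs of the data of \S\ref{flat} for different $t$. So we obtain data $P_J$, $\iota_p$, $\iota_\infty$ over $M_J$. Let $\tau$ be the lift of $\phi$ by parallel transport. It commutes with the $\iota_v$. We regard $\rho$ and $s$ as functions on $M$ through $\pi_0$.

Let $V_p\subset M$ be the part of $\{\rho>1/2\}$ lying above $U_p$. Let $V_\infty$ be the union of $\X_\infty$ and the collar. The $V_v$ are disjoint invariant open neighbourhoods of the $M_v$. Each carries an $\R$-equivariant $W_{k(v)}$-torsor $Q_v$. For $v=p$ it is the pull-back of $Q_p\to E_p$. For $v=\infty$ it is $V_\infty\times\R$, with the diagonal flow.

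Let $D_J$ be the image of $D$ in $W^1_J$. Define $\mathbf a:P_J\to\Lie D_J$ as follows. Above $U_p$, put
$$\mathbf a(qw)=\min(1,2\rho)\,w^{-1}a_pw,$$
where $w\in W^1_J$ and the class of $q$ lies in the image of $\iota_p$. Elsewhere put $\mathbf a=0$. This is well defined, because $\theta'_p(G_p)$ fixes $a_p$. It is continuous, because $a_p\to0$ and $W^1$ is compact. On the $(W^1_J\times\R)$-torsor $\mathbf P_J=P_J\times\R$, put
$$\phi^t(q,r)=\Bigl(\tau^t(q)\exp\int_0^t\mathbf a(\tau^{t'}q)\,dt',\ \ r+t\Bigr).$$
Since $D$ is abelian, this is a flow commuting with $W$. These flows are compatible as $J$ varies.

Over $V_v\cap M_J$, define $j_v:Q_v\to\mathbf P_J/\theta_v(W_v^1)$ by
$$j_p(b,r)=\bigl(\iota_p(b)\exp(ra_p),\,r\bigr),\qquad
j_\infty(m,r)=\bigl(\iota_\infty(m)\exp((r-s(m))a_\infty),\,r\bigr).$$
By \eqref{theta}, $j_v$ is equivariant for $\theta_v$. It commutes with the flows. Indeed $\mathbf a=a_p$ on the image of $j_p$, while on the collar $\mathbf a=0$ and $r-s(m)$ is invariant.

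\subsection{The morphism}

\begin{proof}[Proof of part \emph{(iv)} of the Main Theorem]
Let $Z=(Z_0,Z_v,f_v)$ be an object of $T_{\bar X}$. Choose $J$ such that $f_v$ is a homeomorphism for $v\notin J$. Then $W$ acts on $Z_0$ through $W^1_J\times\R$. Consider the locally trivial $\R$-equivariant bundles
$$Z_J=\mathbf P_J\times^WZ_0\longrightarrow M_J,\qquad Z_{(v)}=Q_v\times^{W_{k(v)}}Z_v\longrightarrow V_v.$$
Over $V_v\cap M_J$, the formula $[q,\zeta]\mapsto[j_v(q),f_v(\zeta)]$ defines a continuous equivariant injection $Z_{(v)}\to Z_J$. For $v\notin J$, it is an isomorphism over $V_v$.

Let $\fd^*Z\in\cS(\R,M)$ be obtained by gluing the $yZ_{(v)}$, for $v\in J$, to $yZ_J$ along these monomorphisms. Concretely, a section over $g:T\to M$ assigns to each $t\in T$ a point of the fibre at $g(t)$. This point lies in $Z_J$ if $g(t)\in M_J$, and in $Z_{(v)}$ if $g(t)\in M_v$ with $v\in J$. Near $t$, the section must come from a continuous map to $Z_J$ in the first case, and to $Z_{(v)}$ in the second. The result does not change when $J$ is enlarged, so $\fd^*$ is a functor.

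The functor $\fd^*$ preserves the final object. It preserves fibre products, because $Z_J$ and $Z_{(v)}$ do, and because the gluing maps are injective.

It takes a covering family $\{Z_i\to Z\}$ to an epimorphic family. Indeed, consider a section near $t\in T$. If $g(t)\in M_v$, trivialize $Q_v$ near $g(t)$ and use a local section of some $Z_{i,v}\to Z_v$. If $g(t)$ lies over the generic point of $X$, choose a point of $\varprojlim\mathbf P_J$ above it. The value of the section is then a point of $Z_0$, near which some $Z_{i,0}\to Z_0$ has a section. Enlarge $J$ to suit $Z_i$, and trivialize $\mathbf P_J$ through the chosen point. In both cases the section lifts near $t$.

By \cite{SGA4} IV.4.9, we obtain a morphism $\cS(\R,M)\to\bar X_W$. We compare it with the morphisms of \S\ref{WE}.

If $Z=(Y,Y,\mathrm{id})$ comes from an $\R$-space $Y$, then $[(q,r),\zeta]\mapsto r\cdot\zeta$ identifies $\fd^*Z$ with $M\times Y$, with the diagonal action. So the morphism lies over $B_\R$.

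If $Z$ comes from an object $\bar\U$ of the \'etale site of $\bar X$, then $D\times\R$ acts trivially on $Z_0$. So $\fd^*Z$ is the \'etale space obtained by gluing the stalks of $\bar\U$ along the arrows of $\Pi_X$ and the cosets in $G/G_\R$ which label $(S,\partial S)$. This is $\fD(f^*\bar\U)$, naturally in $\bar\U$. The universal property of the fibre product now gives
$$\fd:\cS(\R,M)\longrightarrow\bar\X_{et}\times_{\bar X_{et}}\bar X_W=\bar\X_W.$$

On $M_v$ we have $\fd^*Z=Q_v\times^{W_{k(v)}}Z_v$. So the restriction to $M_v$ of the morphism to $\bar X_W$ factors through $B_{W_{k(v)}}$, and classifies $Q_v$. The torsor $Q_p$ is the pull-back of $\R\to\R/\log(p)\Z$ by $h_p$. Hence, on $M_p$, the morphism $\fd$ is the morphism to
$$(\X\otimes\F_p)_W=(\X\otimes\F_p)_{et}\times_{(\Spec\F_p)_{et}}B_{W_{\F_p}}$$
with components $\fD$ and $h_p$. This is the definition in \cite{Mo}, Th\'eor\`eme 3.11. In particular it respects the leaves, which are the fibres of $h_p$. The same argument applies at $\infty$.

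Finally, on $\gamma_x$ we get a morphism $\cS(\R,\gamma_x)\to B_{W_{k(x)}}$ over $B_\R$. It comes from an equivariant map $\gamma_x\to\R/\log(N(x))\Z$. Both circles have the same length, so it is an equivalence.
\end{proof}

\begin{rem}
By (i), the inverse image of the closed point $x$ in $Sh(M)$ is $Sh(\gamma_x)$. The arXiv version of \cite{Mo} asserts the analogous statement for the big topoi $\cS(\R,-)$ (Th\'eor\`eme 3.11 (ii), through Lemme 4.3). We do not claim this, as it fails when $\gamma_x$ is not open. The subobject $y(M-\gamma_x)\cup y\gamma_x$ of the final object then belongs to the closed complement of $\cS(\R,M-\gamma_x)$. It is not final, but it becomes final on $\gamma_x$.
\end{rem}

\section{Appendix}

We show that the two requirements mentioned in the introduction cannot be met. All spaces are Hausdorff. We first consider laminations, in the sense of \cite{Mo}, Sections 2 and 4.

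\begin{prop}
Consider the regular separated one-dimensional schemes which are flat and of finite type over $\Z$, or those of finite type over $\F_q$. There is no functor $\U\mapsto M_\U$ from these schemes to flows such that:

\emph{(a)} its restriction to each \'etale site satisfies \emph{(H)}, and finite morphisms give proper maps;

\emph{(b)} for each closed point $x$, the set $M_\U-M_{\U-x}$ is a closed orbit of length $\log N(x)$;

\emph{(c)} each point of such an orbit has a flow box whose transversal is homeomorphic to $\R^2\times T$, with $T$ totally disconnected.
\end{prop}

\begin{proof}
Choose a finite Galois cover $\U'\to\U$ with non-cyclic group $\Gamma$, totally ramified at $x$ and \'etale elsewhere. Over $\Z$ take $\Z[\zeta_8]$. Over $\F_q$ take the cover of the affine line given by $y_1^p-y_1=t^{-1}$ and $y_2^p-y_2=t^{-p-1}$. Let $x'$ be the point above $x$.

By (a), $\pi:M_{\U'}\to M_\U$ restricts to a $\Gamma$-covering from the complement of $\gamma_{x'}$ to the complement of $\gamma_x$. The latter is dense by (c). Since $\pi$ is proper, it maps $\gamma_{x'}$ onto $\gamma_x$. This map is bijective, because the lengths agree. Let $o\in\gamma_x$, and let $o'$ be its preimage.

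Take a small closed disc $\Delta$ around $o$ in the transversal, meeting $\gamma_x$ only at $o$. Since $\Gamma$ is not cyclic, the covering of $\Delta-o$ is disconnected. So the compact space $\pi^{-1}(\Delta)$ consists of at least two discs joined at their centres. No two of its points lie on a short orbit segment. Hence, for $\Delta$ small, projection along the flow embeds it in the transversal at $o'$. Being connected, it embeds in $\R^2$. This contradicts invariance of domain.
\end{proof}

We next consider the compatibility with all fibre products, which is assumed in \cite{Mo}, Section 6.4.

\begin{prop}
Let $Y\mapsto M_Y$ be a functor from separated $\F_q$-schemes of finite type to flows over $\R/\log(q)\Z$. Suppose that it commutes with finite limits, and satisfies \emph{(H)} on each \'etale site. Then $M_{\mathbb P^1}$ is not compact.
\end{prop}

\begin{proof}
Suppose that it is. Let $\Lambda_Y$ be the fibre of $M_Y$ over $0$. Then $A=\Lambda_{\mathbb A^1}$ is a nonzero locally compact ring of characteristic $p$. Its unit group $\Lambda_{\mathbb G_m}$ is open, and inversion is continuous. The covering of $\mathbb A^1$ by the complements of $0$ and of $1$ shows that $A$ is local. Its maximal ideal $\mathfrak m$ is closed, so $A/\mathfrak m$ is a locally compact field.

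The Artin--Schreier covering shows that $y\mapsto y^p-y$ is surjective on $A/\mathfrak m$. So this field is neither a finite field nor a local field. It is therefore infinite and discrete, and $\mathfrak m$ is open. Now $\Lambda_{\mathbb P^1}$ is the disjoint union of $A$ and of a copy of $\mathfrak m$ in the chart at infinity. It is thus a disjoint union of infinitely many nonempty open sets, which contradicts compactness.
\end{proof}

\end{document}
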